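# Defect extremal surfaces and islands in interface CFTs at finite tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the defect extremal surface (DES) and island formulas for holographic interface CFTs, and for junctions of $N$ CFTs, at finite brane tension. For arbitrary unions of intervals in the vacuum, we prove that the DES entropy is never below the island entropy and exceeds it by at most an explicit constant per endpoint. The constant does not depend on the sizes or positions of the intervals. For an interface with unequal central charges it is optimal at leading order in the large tension expansion. We also determine all cases of equality. For an eternal black hole with two baths and single-interval islands, we obtain the Page curve with independent radiation cuts in the two baths. We give a necessary and sufficient condition for the induced island to dominate an intermediate stage.

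## 1 Introduction

The island formula yields unitary Page curves for black holes coupled to non-gravitating baths [1]. In double holography it has a geometric origin: the black hole lives on a brane, and island endpoints are the places where a Ryu-Takayanagi (RT) surface meets that brane [1, 2].

The DES prescription of Deng, Chu and Zhou adds the entropy of conformal matter on the brane to the RT functional. In AdS$_3$/BCFT$_2$ it reproduces the island entropy of an interval and the Page curve of an eternal black hole [3]. More recent single-bath comparisons include an exact match between the island and RT entropies for a brane at finite distance [4], and a match between multi-interval BCFT and island entropies [5].

An interface CFT (ICFT) couples two baths to the same brane, and geodesics then cross the brane obliquely. Anous, Meineri, Pelliconi and Sonner computed these geodesics, including those that cross twice, and recovered the island formula for semi-infinite intervals at large tension [6]. The double crossings were interpreted as induced islands in [7] and studied further in [8].

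Dey recently extended the DES prescription to ICFTs [9]. That work matches it to the island formula, saddle by saddle and at large tension, for an interval together with its mirror image in the other bath. Its induced island saddle is found for $c_{\rm I}\gg c_{\rm II}$ and is subdominant along the Page curve considered there. This leaves open how the two prescriptions compare for general subsystems and at finite tension, where they need not select the same saddle.

In this article we settle that comparison for all unions of intervals in the vacuum and any number of baths (Theorem 1). We then treat the eternal black hole with independent cuts in two baths, and find exactly when the induced island dominates (Theorem 2). Three-stage Page curves have appeared in a different setting, with partial islands of binary black holes [10].

Section 2 reviews the model, and section 3 brings the two entropy functionals to a common form. Sections 4 and 5 treat the time independent and time dependent scenarios, and section 6 summarizes. Two technical arguments are given in the appendices.

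## 2 Review of earlier literature

### 2.1 AdS$_3$/ICFT$_2$ model and junctions

We take $N$ holographic CFTs on half-lines $x>0$, joined at $x=0$. The bulk consists of $N$ regions glued along one AdS$_2$ brane,

$$
ds_k^2=L_k^2\left(d\rho^2+\cosh^2\!\rho\;\frac{-dt^2+dy^2}{y^2}\right),\qquad -\infty<\rho\le\rho_k .
\tag{2.1}
$$

The junction conditions for brane tension $\mathcal T$ and brane radius $\ell$ are [6, 11]

$$
L_k\cosh\rho_k=\ell,\qquad \mathcal T=\sum_k\frac{\tanh\rho_k}{L_k}.
\tag{2.2}
$$

We write $c_k=3L_k/2G_N$ and $c=\sum_kc_k$. The cases $N=1$ and $N=2$ are the models of [3] and [9].

We assume $\rho_k>0$, so that each region contains a wedge $0<\rho<\rho_k$ on which to perform the partial dimensional reduction. For $N=2$ this means $\mathcal T^2>|L_{\rm I}^{-2}-L_{\rm II}^{-2}|$. Each region is then convex. Large tension means $\ell/L_k\to\infty$.

### 2.2 Islands and defect extremal surfaces

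Let $A=\bigcup_kA_k$ be a finite union of intervals at $t=0$, with $n$ endpoints in total in $0<x<\infty$. It may contain a neighborhood of the junction, provided it does so in every bath, and likewise for infinity.

An island $I$ is a union of brane intervals with $m$ endpoints. It is common to all $N$ sectors [9, 12], so $m$ has the parity of each $|\partial A_k|$. The functionals of [9], written for $N$ baths, are

$$
F_{\rm Is}(I)=\sum_k\Big[S_k(A_k\cup I)+m\,\frac{c_k\rho_k}{6}\Big],\qquad
F_{\rm DES}(I)=\sum_k\frac{\mathcal L_k(A_k\cup I)}{4G_N}+S_{\rm defect}(I).
\tag{2.3}
$$

Here $S_k$ is the vacuum entropy of CFT$_k$ on the brane-bath line. At large central charge it is the minimum, over pairings of the endpoints, of a sum of single-interval entropies [13]. Similarly, $\mathcal L_k$ is the least total length of geodesics in region $k$ that pair the endpoints. Optimal pairings are automatically non-crossing.

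Label bath points by $u=\log x$ and brane points by $u=\log y$. For any two points put

$$
s=|u-u'|,\qquad \sigma=\sinh(s/2).
$$

The defect matter is a holographic CFT on AdS$_2$ with central charge $c$ and no boundary entropy. With proper cutoff $\epsilon_y$, its entropy is [3, 9, 14]

$$
S_{\rm defect}=\frac c6\Big[m\log\frac{2\ell}{\epsilon_y}+D(I)\Big],\qquad D(I)=\min\sum_{\rm pairs}2\log\sigma .
\tag{2.4}
$$

The minimum runs over partial pairings of $\partial I$. Paired points are in the bulk operator product (OPE) channel, and unpaired points are in the boundary channel. Thus $D\le0$, and $D=0$ if all gaps between consecutive endpoints have $\sigma\ge1$.

## 3 Defect extremal surfaces for general subsystems

### 3.1 A common form for the two functionals

**Field Theory Computations.** In units of $c_k/6$, a bath-bath, a bath-brane and a brane-brane pair contribute respectively

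$$
\log\frac{(x-x')^2}{\epsilon^2},\qquad \log\frac{\ell\,(x+y)^2}{\epsilon\,\epsilon_y\,y},\qquad \log\frac{\ell^2(y-y')^2}{\epsilon_y^2\,yy'} .
$$

Extract $\log(2x/\epsilon)$ for each bath point and $\log(2\ell/\epsilon_y)$ for each brane point. The remaining weights are $2\log\sigma$, $\;2\log\cosh(s/2)$ and $2\log\sigma$.

**Bulk Computations.** A bath-bath geodesic gives the same contribution as above. In units of $L_k$, the other two geodesics have lengths

$$
\log\frac{x^2+y^2+2xy\tanh\rho_k}{\epsilon\,y\,{\rm sech}\,\rho_k}=\log\frac{2x}{\epsilon}+\rho_k+f_k(s),\qquad
2\,{\rm arcsinh}(\sigma\cosh\rho_k)=2\rho_k+w_k(s).
$$

With $\lambda_k=e^{-2\rho_k}$, the weights defined by these equations are

$$
f_k=\log\Big[\cosh^2\frac s2+\lambda_k\sinh^2\frac s2\Big],\qquad
w_k=2\log\Big[\tfrac{1+\lambda_k}{2}\sigma+\sqrt{\big(\tfrac{1+\lambda_k}{2}\big)^2\sigma^2+\lambda_k}\,\Big].
\tag{3.1}
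$$

Let $W_k$ be the least total weight of a pairing in sector $k$. Then

$$
F_{\rm DES}=S_0+m\Gamma+\sum_k\frac{c_k}{6}W_k+\frac c6D,\qquad
\Gamma=\frac c6\log\frac{2\ell}{\epsilon_y}+\sum_k\frac{c_k\rho_k}{6},
\tag{3.2}
$$

where $S_0$ is the sum of $\frac{c_k}{6}\log(2x/\epsilon)$ over $\partial A$. **The island functional is (3.2) with $D$ omitted and $\lambda_k=0$ in the weights, at the same $\Gamma$.**

Put $t_k=(1-\lambda_k)/(1+\lambda_k)$. This equals $\tanh\rho_k$ for the DES and $1$ for the island formula. Differentiation gives

$$
f_k'=\frac{\sinh s}{\cosh s+t_k},\qquad (w_k')^2=\frac{1+\sigma^2}{1-t_k^2+\sigma^2}.
\tag{3.3}
$$

So $f_k$ is even and strictly convex with $|f_k'|<1$, while $w_k$ is strictly concave with $w_k'>1$.

The slope $\phi$ of an island weight is $\tanh(s/2)$ for a bath-brane pair and $\coth(s/2)$ for a brane-brane pair. The excess of a DES weight over the corresponding island weight satisfies

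$$
f_k-2\log\cosh\frac s2=\log(1+\lambda_k\phi^2),\qquad
0<w_k-2\log\sigma\le2\log(1+\lambda_k\phi^2).
\tag{3.4}
$$

The last inequality follows from $\sqrt{a^2+b}\le a+b/2a$ and $\coth^2(s/2)=1+\sigma^{-2}$.

### 3.2 The dominant island

The formulas above apply only to intervals longer than the cutoff. We assume $\epsilon_y<L_k/14$ for all $k$, and call an island *admissible* if every gap between consecutive endpoints has

$$
\sigma\ge\sigma_0=7\epsilon_y/\ell .
\tag{3.5}
$$

The entropies $S_{\rm Is}$ and $S_{\rm DES}$ are the minima of (2.3) over admissible islands on the static slice.

**Lemma 1.** *Both minima are attained. At every minimizer of either functional, all gaps have $\sigma>1$. At a minimizer of $F_{\rm Is}$, all gaps also have $\sigma\ge e^{6\Gamma/c}/7$.*

The proof is in appendix A. The lemma shows that the OPE channel of the defect term never dominates, and that the precise value of $\sigma_0$ is immaterial. A minimizer is an interior stationary point, and time reflection makes it stationary in time as well. It therefore gives the least extremal value on the slice.

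**Lemma 2.** *At a minimizer of either functional, with any optimal pairings, every island endpoint is paired with a bath endpoint in at least one sector. Hence $m\le n$.*

*Proof.* By Lemma 1, $D$ vanishes near the minimizer. With the pairings held fixed, the functional is smooth and has a local minimum there. If an island endpoint had only brane partners, the functional would be strictly concave in its position by (3.3). This is impossible at a local minimum. Since each bath endpoint has exactly one partner, $m\le n$. ∎

For $N=2$ this recovers the observation of [6] that a minimal geodesic crosses the brane at most twice.

## 4 Time independent scenario

### 4.1 Arbitrary subsystems

Define

$$
\mathcal E=\sum_k\frac{c_k}{6}\log\Big[1+(1+\nu)\,r_k^2\,e^{-2\rho_k}\Big],\qquad
r_k=\min\Big(1,\frac{c-c_k}{c_k}\Big),\qquad \nu=49\,e^{-12\Gamma/c}.
\tag{4.1}
$$

Since $e^{6\Gamma/c}>2\ell/\epsilon_y>28$, we have $\nu<1/16$. Moreover $\nu\to0$ at large tension or small cutoff.

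**Theorem 1.** *For every subsystem $A$ of section 2.2,*

$$
0\le S_{\rm DES}(A)-S_{\rm Is}(A)\le m\,\mathcal E\le n\,\mathcal E ,
\tag{4.2}
$$

*where $m$ counts the endpoints of a dominant island of $F_{\rm Is}$. The two entropies are equal if and only if some dominant saddle of $F_{\rm Is}$ pairs each island endpoint $y$, in every sector, with a bath endpoint at $x=y$. This condition is vacuously true when $m=0$.*

*Proof.* Take a minimizer of $F_{\rm DES}$ with optimal pairings. There $D=0$ by Lemma 1. By (3.4), replacing the DES weights with the island weights cannot increase the value. Hence $S_{\rm DES}\ge S_{\rm Is}$.

Now take a minimizer of $F_{\rm Is}$ with optimal pairings. Let $\phi_{jk}$ be the slope of the pair that contains the $j$-th island endpoint in sector $k$. Lemma 1 gives $\phi_{jk}^2\le1+\nu$. Stationarity in $u_j$ reads

$$
\sum_k\pm\,c_k\phi_{jk}=0 ,
$$

so also $c_k\phi_{jk}\le(c-c_k)\sqrt{1+\nu}$. Together these give $\phi_{jk}^2\le(1+\nu)r_k^2$.

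Use this island and these pairings as a trial configuration for $F_{\rm DES}$. Split the excess of each brane-brane pair equally between its two ends. Then (3.4) and $D\le0$ give

$$
S_{\rm DES}-S_{\rm Is}\le\sum_{j=1}^m\sum_k\frac{c_k}{6}\log(1+\lambda_k\phi_{jk}^2)\le m\,\mathcal E ,
$$

and $m\le n$ by Lemma 2.

If the entropies are equal, every excess at the DES minimizer vanishes, and that configuration also minimizes $F_{\rm Is}$. By (3.4) it has no brane-brane pair, and all its bath-brane pairs have $s=0$. Conversely, a dominant saddle of this kind has zero excess, so $S_{\rm DES}\le S_{\rm Is}$. ∎

The two prescriptions therefore agree at large tension for all subsystems, uniformly in their sizes and positions, including at phase transitions. For $N=1$ we have $\mathcal E=0$, and they agree exactly.

### 4.2 Mirror-symmetric subsystems

Suppose that all $A_k$ coincide, as in [9], but with any number of intervals. The $N$ pairing problems in $F_{\rm Is}$ are then identical, so one optimal pairing can be used in all sectors. By Lemma 2 it has no brane-brane pair. Stationarity gives $\tanh(s/2)=0$ for each bath-brane pair.

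Theorem 1 now shows that $S_{\rm DES}=S_{\rm Is}$ **exactly, at finite tension**. Its proof also shows that no dominant saddle of either functional has a brane-brane pair. Induced islands thus never dominate for mirror-symmetric subsystems.

### 4.3 Induced island phase and optimality of the bound

Suppose $c_1>c'\equiv c-c_1>0$, which covers every interface with unequal central charges. Let $A=[x_1,x_2]$ lie in bath 1, and put $2U=\log(x_2/x_1)$.

By Lemma 2, $m=0$ or $m=2$. For $m=2$, convexity of $f_1$ centers the island on $A$ in the coordinate $u$. If the island has length $2v$ in this coordinate, it contributes $S_0+2\Gamma+H(U)/3$, where

$$
H(U)=\min_{\sinh v\ge1}\Big[c_1f_1(U-v)+\frac12\sum_{k\ne1}c_kw_k(2v)\Big].
\tag{4.3}
$$

We have $f_1(s)=|s|+O(1)$ and $\frac12w_k(2v)=\log\sinh v+\log(1+\lambda_k)+O(e^{-2v})$. Since $c_1>c'$, the minimizing $U-v$ stays bounded as $U\to\infty$. Therefore

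$$
H(U)=c'\log\sinh U-J+o(1),\qquad
J=\max_s\,[\,c's-c_1f_1(s)\,]-\sum_{k\ne1}c_k\log(1+\lambda_k).
\tag{4.4}
$$

The same Legendre transform occurs in the RT computations of [12].

The saddle with $m=0$ contributes $S_0+\frac{c_1}{3}\log\sinh U$. So the induced island dominates at large $U$ in both prescriptions. At $\lambda_1=0$ the maximum in (4.4) lies at $\tanh(s/2)=c'/c_1=r_1$, and $\partial f_1/\partial\lambda_1=\tanh^2(s/2)$. Hence

$$
\lim_{U\to\infty}(S_{\rm DES}-S_{\rm Is})=\frac{J|_{\lambda=0}-J}{3}=\frac13\sum_kc_kr_k^2\lambda_k+O(\lambda^2).
\tag{4.5}
$$

At leading order this is the upper bound $2\mathcal E$, so the constant in (4.2) cannot be lowered at that order. For an interface with $c_{\rm I}>c_{\rm II}$, using $\lambda_k\simeq L_k^2/4\ell^2$, the optimal error per endpoint is

$$
\mathcal E\simeq\frac{c_{\rm I}+c_{\rm II}}{24}\,\frac{L_{\rm II}^2}{\ell^2}.
\tag{4.6}
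$$

It is set by the smaller of the two AdS radii.

## 5 Time dependent scenario

We now take $N=2$, with $c_{\rm I}>c_{\rm II}$, in the thermofield double state. In bath $k$ the radiation is the region $X>X_k$ of both copies, at Rindler time $T\ge0$. The case $X_{\rm I}=X_{\rm II}$ was considered in [9].

As in [9], we allow islands consisting of one interval, extremize each channel, and take the smallest result. We impose no symmetry on the island.

A Weyl transformation maps each bath to AdS$_2$ with metric $(-dT^2+dX^2)/\sinh^2X$. On the hyperboloid $(p^0)^2-(p^1)^2+(p^2)^2=1$, the radiation endpoints are

$$
p_{k\pm}=\Big(\coth X_k,\ \pm\frac{\cosh T}{\sinh X_k},\ \frac{\sinh T}{\sinh X_k}\Big).
\tag{5.1}
$$

The weights (3.1) depend only on the AdS$_2$ invariant $\xi=-p\cdot p'=\cosh s$, so they still apply. The factor $2x/\epsilon$ becomes $2\sinh X/\epsilon_R$, where $\epsilon_R$ is the Rindler cutoff, so $S_0=\sum_k\frac{c_k}{3}\log(2\sinh X_k/\epsilon_R)$.

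The distance from $p_{k-}$ to $p_{k+}$ is $2U_k$, and the distance from $p_{{\rm I}\pm}$ to $p_{{\rm II}\pm}$ is $\Delta$, where

$$
\sinh U_k=\frac{\cosh T}{\sinh X_k},\qquad \Delta=\Big|\log\frac{\tanh(X_{\rm I}/2)}{\tanh(X_{\rm II}/2)}\Big| .
\tag{5.2}
$$

### 5.1 The three phases

Appendix B shows that only three saddles can dominate. The following formulas hold for the DES, and for the island formula on setting $\lambda_k=0$.

**No island phase.** Both sectors contribute Hartman-Maldacena surfaces [15]:

$$
S_{\rm NI}=S_0+\frac13\sum_kc_k\log\sinh U_k=\frac c3\log\frac{2\cosh T}{\epsilon_R}.
\tag{5.3}
$$

**Island phase.** Each island endpoint lies on the geodesic from $p_{{\rm I}\pm}$ to $p_{{\rm II}\pm}$:

$$
S_{\rm isl}=S_0+2\Gamma+\frac13G(\Delta),\qquad G(\Delta)=\min_s\,[\,c_{\rm I}f_{\rm I}(s)+c_{\rm II}f_{\rm II}(\Delta-s)\,].
\tag{5.4}
$$

**Induced island phase.** Both island endpoints lie on the geodesic from $p_{{\rm I}-}$ to $p_{{\rm I}+}$. With $H$ from (4.3),

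$$
S_{\rm ind}=S_0+2\Gamma+\frac13\big[H(U_{\rm I})+c_{\rm II}\log\sinh U_{\rm II}\big].
\tag{5.5}
$$

The stationarity conditions can be solved parametrically. By (3.3), the equation $c_kf_k'(s)=P$ has the solution

$$
s_k(P)=\alpha_k+{\rm arcsinh}(t_k\sinh\alpha_k),\qquad \tanh\alpha_k=P/c_k .
$$

The island saddle has $\Delta=s_{\rm I}(P)+s_{\rm II}(P)$ with $0\le P<c_{\rm II}$. The induced island saddle has

$$
U_{\rm I}=s_{\rm I}(P)+v,\qquad \cosh v=\frac{t_{\rm II}P}{\sqrt{P^2-c_{\rm II}^2}},\qquad c_{\rm II}<P<c_{\rm I}.
\tag{5.6}
$$

For the DES, these are the single and double crossing geodesics of [6].

### 5.2 Page curve

**Theorem 2.** *In either prescription $S(T)=\min(S_{\rm NI},S_{\rm ind},S_{\rm isl})$, and at all times*

$$
0\le S_{\rm DES}(T)-S_{\rm Is}(T)\le2\mathcal E .
\tag{5.7}
$$

*The equation $c_{\rm I}\log\sinh U_*=6\Gamma+H(U_*)$ has a unique solution, and $\sinh U_*>1$. Suppose that $\cosh T_1=\sinh X_{\rm I}\sinh U_*$ defines a time $T_1>0$, as it does whenever $\sinh X_{\rm I}\ge1$. Then the induced island strictly dominates at some time if and only if*

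$$
c_{\rm II}\log\frac{\sinh X_{\rm II}}{\sinh X_{\rm I}}+G(\Delta)>c\log\sinh U_*-6\Gamma .
\tag{5.8}
$$

*This condition is equivalent to $X_{\rm II}>X_*$, for a finite threshold $X_*>X_{\rm I}$. When it holds, the curve passes from the no island phase to the induced island phase at $T_1$, and later to the island phase.*

*Proof.* The formula for $S(T)$ is derived in appendix B. Up to terms common to both prescriptions, $\min(S_{\rm NI},S_{\rm ind})$ is the static entropy of one interval in bath I. Likewise, $S_{\rm isl}$ is twice the static entropy of a subsystem $[0,x_{\rm I}]\cup[0,x_{\rm II}]$, for which $m=1$ by parity and Lemma 2. Theorem 1 applied to each gives (5.7).

Next, $3(S_{\rm ind}-S_{\rm NI})=\Psi(U_{\rm I})$, where

$$
\Psi(U)=6\Gamma+H(U)-c_{\rm I}\log\sinh U .
$$

At fixed $v$, the function $f_{\rm I}(U-v)-\log\sinh U$ strictly decreases, because $f_{\rm I}'<1<\coth U$. So $\Psi$ is continuous and strictly decreasing. Since $H\ge0$, it is positive for $\sinh U\le1$. By (4.4) it tends to $-\infty$ at large $U$. This gives the unique zero $U_*$, and $S_{\rm ind}<S_{\rm NI}$ precisely for $T>T_1$.

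For $\sinh U\ge1$ the function $H$ is nondecreasing. Indeed, a minimizer has $v\le U$, and for a smaller $U'$ in this range the trial value $\min(v,U')$ increases neither term in (4.3). Hence $S_{\rm ind}$ increases strictly and without bound for $T\ge T_1$.

Since $S_{\rm NI}$ increases and $S_{\rm isl}$ is constant, an induced island stage occurs exactly when $S_{\rm NI}(T_1)<S_{\rm isl}$. The phases then come in the stated order. Substituting (5.2)–(5.4) into this inequality gives (5.8).

The right side of (5.8) equals $c_{\rm II}\log\sinh U_*+H(U_*)$, which is positive. For $X_{\rm II}\le X_{\rm I}$ we have

$$
G(\Delta)\le c_{\rm II}f_{\rm II}(\Delta)\le c_{\rm II}\Delta\le c_{\rm II}\log\frac{\sinh X_{\rm I}}{\sinh X_{\rm II}},
$$

where the last step uses $\sinh X=2\tanh(X/2)\cosh^2(X/2)$. So the left side of (5.8) is not positive in this range. For $X_{\rm II}>X_{\rm I}$ it increases continuously from zero to infinity, which gives $X_*$. ∎

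The subdominance observed in [9] therefore holds for all $c_{\rm I}>c_{\rm II}$ when the cuts coincide, but fails once the cut in bath II is far enough away. As $\Gamma\to\infty$ and $X_{\rm I}\to\infty$, equations (4.4) and (5.8) give

$$
X_*-X_{\rm I}=\frac{12\Gamma-cJ/c_{\rm II}}{c_{\rm I}-c_{\rm II}}+o(1).
\tag{5.9}
$$

The asymptotic slopes of the three branches are $(c_{\rm I}+c_{\rm II})/3$, $\;2c_{\rm II}/3$ and $0$.

The induced island can end behind the horizon, which lies at $p^0=1$. At large $U_{\rm I}$ its endpoints have

$$
p^0=\frac{\cosh v\,\coth X_{\rm I}}{\cosh U_{\rm I}}\ \longrightarrow\ e^{-s_{\rm I}(c_{\rm II})}\coth X_{\rm I}.
$$

At large tension this limit is below $1$ when $\tanh X_{\rm I}>(c_{\rm I}-c_{\rm II})/(c_{\rm I}+c_{\rm II})$.

## 6 Summary and Discussions

In the vacuum, the DES and island entropies differ by at most $\mathcal E$ per endpoint, for every union of intervals and any number of baths. The difference has a definite sign and vanishes for mirror-symmetric subsystems. For an interface with unequal central charges, long intervals in the bath of larger central charge saturate the bound at leading order. For the eternal black hole, the induced island changes the Page curve exactly when (5.8) holds.

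These results take the two functionals, with their large central charge pairing rules, as given. They do not cover branes with some $\rho_k\le0$. Optimality of the bound was shown only when one bath carries more than half of the total central charge. The time dependent analysis is limited to two baths, semi-infinite radiation regions and single-interval islands. A covariant version of Theorem 1 for arbitrary subsystems remains open.

## A The minimal island and the defect term

We prove Lemma 1. Take an admissible island with $m\ge2$ and optimal pairings. Let $q,q'$ be the two endpoints with the smallest gap, and write $s=2z$ and $\sigma=\sinh z$ for that gap.

Delete $q$ and $q'$. In each sector they were either paired with each other, or had partners $a$ and $b$, which we now pair. The new island is admissible and has the same parity.

**Field Theory Computations.** We claim that the total weight in each sector increases by at most $2\log K(\sigma)$, where

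$$
K(\sigma)=4\sigma+3/\sigma .
$$

If $q$ and $q'$ were paired, the change is $2\log(1/\sigma)$, and the claim holds.

Otherwise let $2z_a$ be the separation of $a$ and $q$, and $2z_b$ that of $b$ and $q'$. The new pair has half-separation at most $Z=z_a+z_b+z$. A partner on the brane has $z_a\ge z$ or $z_b\ge z$, respectively. For two, one or no partners on the brane, the change is at most twice the logarithm of

$$
\frac{\sinh Z}{\sinh z_a\sinh z_b}\le\frac{\sinh3z}{\sinh^2z}=K,\qquad
\frac{\cosh Z}{\cosh z_a\sinh z_b}\le\frac{e^{2z}}{\sinh z}\le K,\qquad
\frac{\sinh Z}{\cosh z_a\cosh z_b}\le2e^z\le K .
$$

The first ratio decreases in both $z_a$ and $z_b$. The second bound uses $\cosh Z\le e^{z_b+z}\cosh z_a$ and $e^{2z}\le2+4\sigma^2$. The third uses $2e^z\le4\sigma+1/\sigma$.

Thus $F_{\rm Is}$ changes by at most $\frac c3\log K-2\Gamma$. For $\sigma_0\le\sigma\le1$ we have $K\le7/\sigma\le\ell/\epsilon_y<e^{6\Gamma/c}$. For $1\le\sigma<e^{6\Gamma/c}/7$ we have $K\le7\sigma<e^{6\Gamma/c}$. In both ranges the deletion strictly lowers $F_{\rm Is}$.

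**Bulk Computations.** Let $\sigma_0\le\sigma\le1$. By the triangle inequality, $\mathcal L_k/L_k$ increases by at most the distance from $q$ to $q'$, which is

$$
2\,{\rm arcsinh}(\sigma\cosh\rho_k)\le2\log(1+2\sigma\cosh\rho_k).
$$

Apply the same deletion to the partial pairing that defines $D$. If only one of $q,q'$ had a partner, leave that partner unpaired, which costs at most $2\log(1/\sigma)$. If neither had one, nothing changes. The other cases were treated above. Hence $D$ increases by at most $2\log K\le2\log(7/\sigma)$.

Including the first term of (2.4), $F_{\rm DES}$ changes by at most

$$
\sum_k\frac{c_k}{3}\log\Big[\frac{\epsilon_y}{2\ell}\Big(\frac7\sigma+14\cosh\rho_k\Big)\Big]
=\sum_k\frac{c_k}{3}\log\Big[\frac{\sigma_0}{2\sigma}+\frac{7\epsilon_y}{L_k}\Big]<0 .
$$

**Existence.** Repeated deletion lets us restrict both functionals to islands whose gaps all have $\sigma\ge1$. There $D=0$, and every weight involving a brane point is nonnegative. So $F\ge m\Gamma-{\rm const}(A)$, which bounds the values of $m$ that need to be considered.

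Form the graph whose edges are the pairs of all sectors. A connected component without bath points can be deleted, which lowers $F$. In the remaining components, each island endpoint is linked to a fixed bath point by a chain of pairs, and the weights diverge with separation. The minimization therefore reduces to finitely many continuous functions on compact sets, and the minimum is attained. The strict decreases found above give the stated gaps. ∎

## B Extremization for the eternal black hole

Let $q_\pm$ be the island endpoints. Call sector $k$ *active* if it pairs $p_{k\pm}$ with $q_\pm$. Otherwise it pairs $p_{k+}$ with $p_{k-}$, and $q_+$ with $q_-$. These are the only non-crossing pairings. If no sector is active, the functional increases with the separation of $q_\pm$ and has no stationary point.

**Concavity in time.** The following argument is a finite-dimensional use of the minimax idea [16]. Write points as $(\cosh u\cos\tau,\ \sinh u,\ \cosh u\sin\tau)$, so that

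$$
\xi=\cosh u\cosh u'\cos(\tau-\tau')-\sinh u\sinh u' .
$$

We have $e^{f_k}=\frac{1+\lambda_k}{2}(\xi+t_k)$ and $\sigma^2=(\xi-1)/2$. Every weight is therefore an increasing concave function of $\sqrt g$, where $g$ is $\xi+t_k$ or $\xi-1$.

In both cases $g=a\cos\theta+b$, with $\theta=\tau-\tau'$ and $|b|\le a$. Spacelike separation of a pair restricts $\theta$ to the interval around zero on which $g>0$. There

$$
\partial_\theta^2\sqrt g=-\frac{g^2+a^2-b^2}{4g^{3/2}}<0 .
$$

At fixed $u_\pm$, each channel is thus concave in $(\tau_+,\tau_-)$. Its value at a saddle is at least its value at any other allowed times.

Choose $\tau_\pm=\tau_b$ with $\tan\tau_b=\sinh T$, and put $2v=u_+-u_->0$. The points $p_{k\pm}$ have $u=\pm U_k$ and a common time $\tau_k$. By (5.1),

$$
\cosh U_k\cos(\tau_b-\tau_k)=\frac{\cosh X_k+\sinh^2T}{\cosh T\,\sinh X_k}\ge\sinh U_k .
$$

Hence $\xi(p_{k\pm},q_\pm)\ge e^{\mp u_\pm}\sinh U_k$, and these times are allowed. Since $f_k\ge\log(\xi/2)$, the two weights of an active sector sum to at least

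$$
2\log\sinh U_k-2\log(2e^v).
\tag{B.1}
$$

**The OPE channel of the defect term.** At the chosen times this channel has $D=2\log\sinh v$. The brane-brane geodesic of an inactive sector has nonnegative length. With (B.1), every saddle in this channel obeys

$$
F_{\rm DES}-S_{\rm NI}\ge\frac c3\log\frac{\ell\,e^{-v}\sinh v}{\epsilon_y}.
$$

The invariant separation of $q_\pm$ at the saddle has $\sigma\le\sinh v$, so admissibility gives $\sinh v\ge\sigma_0$. The function $e^{-v}\sinh v$ increases and $\sigma_0<1/2$, so $e^{-v}\sinh v>\sigma_0/2$. The argument of the logarithm thus exceeds $7/2$, and this channel never dominates.

**The remaining channels.** All weights increase with $\xi$. Stationarity at $q_\pm$ therefore says that a combination of its two partners, with positive coefficients, is proportional to $q_\pm$. Antipodal solutions have $\xi\le-1$ and are excluded.

*Both sectors active.* The point $q_\pm$ lies on the geodesic through $p_{{\rm I}\pm}$ and $p_{{\rm II}\pm}$. Convexity of $f_k$ gives a unique saddle, with value (5.4). It is reflection symmetric, so its gap has $\sigma=\sinh v$. If $\sinh v\le1$, then (B.1) gives

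$$
S_{\rm isl}-S_{\rm NI}\ge\frac c3\log\frac{\ell\,e^{-v}}{\epsilon_y}>0 .
$$

Whenever this saddle dominates, it is therefore admissible and in the boundary channel.

*One sector $k$ active.* The two stationarity conditions place $p_{k\pm}$ in the plane spanned by $q_\pm$. All four points lie on one geodesic, and the problem becomes the static problem for one interval in bath $k$.

For $k={\rm II}$, stationarity would require $c_{\rm II}|f_{\rm II}'|=c_{\rm I}w_{\rm I}'$. This contradicts $|f'|<1<w'$ and $c_{\rm II}<c_{\rm I}$.

For $k={\rm I}$, Lemma 1 and section 4.3 show that the least value among these saddles and the empty island is $\min(S_{\rm NI},S_{\rm ind})$. This completes the derivation of $S(T)$. ∎
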